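\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\et}{\text{\'et}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\title[Dominant morphisms and the punctured plane]{Dominant morphisms and the $\mathbb{A}^1$-homotopy type of the punctured plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\mathbb{A}^1$-homotopy theory, log uniruled varieties, motivic spheres}
\subjclass[2010]{Primary 14F42}

\begin{document}

\begin{abstract}
In this article we give short proofs of two theorems of Choudhury and Roy. The first says that a smooth $\A^1$-connected variety of positive dimension is $\A^1$-uniruled, and we obtain it over every field. The second says that in characteristic $0$ the punctured plane is determined by its $\A^1$-homotopy type among the open subschemes of smooth affine surfaces. The induction on ghost homotopies in the original proof is replaced by one explicit sheaf, whose sections are the dominant morphisms to the variety together with a base point.
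\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $k$. A $k$-variety is an integral separated $k$-scheme of finite type, and $Sm/k$ denotes the category of smooth separated $k$-schemes of finite type. We call a variety $X$ \textbf{$\A^1$-uniruled} (or log uniruled) when some cylinder $\A^1_Y = \A^1_k \times_k Y$ over a variety $Y$ maps to $X$ by a dominant and generically finite morphism. Write $\mathbf{H}(k)$ for the unstable $\A^1$-homotopy category of Morel and Voevodsky \cite{mv}. For a space $\mathcal{X}$, sheafifying $T \mapsto \mathrm{Hom}_{\mathbf{H}(k)}(T,\mathcal{X})$ in the Nisnevich topology gives the sheaf $\pi_0^{\A^1}(\mathcal{X})$, and $\mathcal{X}$ is \textbf{$\A^1$-connected} when this sheaf is $\Spec k$.

Choudhury and Roy proved that over an algebraically closed field a smooth $\A^1$-connected variety $X$ of positive dimension is $\A^1$-uniruled \cite[Theorem 2.3]{cr}. This extends their earlier work on surfaces \cite{cb} and a result of Balwe, Hogadi and Sawant on proper varieties \cite[Corollary 2.4]{bhs1}. From it they deduced that in characteristic $0$ an open subscheme of a smooth affine surface with the $\A^1$-homotopy type of the motivic sphere $S^{3,2} \cong \A^2_k \setminus \{(0,0)\}$ is isomorphic to $\A^2_k \setminus \{(0,0)\}$ \cite[Theorem 3.1]{cr}. For a recent account of such questions about motivic spheres, see \cite{kmv}.

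The difficulty is to obtain actual affine lines from $\A^1$-connectedness. In \cite{cr} the identity of $X$ is compared with a constant map in the tower $X \to \mathcal{S}(X) \to \mathcal{S}^2(X) \to \cdots$ of iterated sheaves of chain connected components from \cite{bhs}. A homotopy found at some level is then brought back to $X$ by induction, with a case analysis of ghost homotopies at each level \cite[Proposition 2.2]{cr}. The same method is used in \cite{cb} and, more recently, in \cite{cmr}.

We do not use this tower. Instead we collapse all non-dominant morphisms to $X$ to a single point. The result $\D_X$ is already a sheaf (Lemma \ref{sheaf}). If $X$ has no dominant family of affine lines, then $\D_X$ is $\A^1$-invariant by its definition. It distinguishes the identity from the constant maps, so $X$ is not $\A^1$-connected (Theorem \ref{lines}). The argument works over any field. Testing $\A^1$-connectedness against $\A^1$-invariant sheaves is a well-known idea, see \cite{am}, \cite[Section 3]{asok} and \cite[Section 2]{bhs}. Our contribution is the choice of the sheaf, of which we know no earlier use.

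In Section 3 we deduce the theorem on the punctured plane (Theorem \ref{sphere}). Here we follow the plan of \cite{cr}, and we use the same classical theorems of Fujita, Miyanishi, Sugie and Kambayashi to recognise $\A^2_k$. The punctures are counted by one \'etale cohomology group. This replaces both the Gysin triangle of motives and the separate exclusion of the affine case in \cite{cr}, which rests on Morel's computation of the $\A^1$-fundamental group of the punctured plane.

\section{$\A^1$-connectedness and dominant morphisms}

In this section $k$ is an arbitrary field. We construct the sheaf $\D_X$, use it to find a dominant family of affine lines (Theorem \ref{lines}), and then reduce the number of parameters of the family (Corollary \ref{uniruled}). For a morphism $H : \A^1_W \to X$, we write $H(0), H(1) : W \to X$ for its restrictions to the sections $0$ and $1$.

A presheaf of sets $\mathcal{F}$ on $Sm/k$ is $\A^1$-invariant if $pr^* : \mathcal{F}(T) \to \mathcal{F}(\A^1_T)$ is bijective for every $T$. We need one formal property of $\mathbf{H}(k)$:
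\begin{equation} \label{local}
\mathcal{F} \xrightarrow{\ \sim\ } \pi_0^{\A^1}(\mathcal{F}) \quad \text{for every $\A^1$-invariant Nisnevich sheaf of sets } \mathcal{F}.
\end{equation}
Indeed, a sheaf of sets is simplicially fibrant, and it is $\A^1$-local if it is $\A^1$-invariant \cite[Section 2.3, Proposition 3.19]{mv}. Hence $\mathrm{Hom}_{\mathbf{H}(k)}(T,\mathcal{F}) = \mathcal{F}(T)$.

\begin{definition}
Let $X$ be a smooth variety. For a smooth variety $T$, put
$$\D_X(T) = \{\text{dominant $k$-morphisms } T \to X\} \sqcup \{*\}.$$
For any $k$-morphism $f : T \to X$, let $[f] \in \D_X(T)$ be $f$ if $f$ is dominant, and $*$ otherwise. Restriction along a morphism $g : T' \to T$ of smooth varieties sends $f$ to $[f \circ g]$ and $*$ to $*$. For general $T \in Sm/k$, let $\D_X(T)$ be the product of these sets over the connected components of $T$.
\end{definition}

If $f$ is not dominant, then neither is $f \circ g$. Therefore $\D_X$ is a presheaf, and $f \mapsto [f]$ defines a morphism of presheaves $q : X \to \D_X$.

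\begin{lemma} \label{sheaf}
$\D_X$ is a Nisnevich sheaf.
\end{lemma}

\begin{proof}
Restriction along a dominant morphism of smooth varieties takes dominant morphisms to dominant morphisms. It is also injective, because varieties are reduced and $X$ is separated.

Since $\D_X$ turns disjoint unions into products, it suffices to consider a covering $\{T_i \to T\}$ in which $T$ and all $T_i$ are varieties. Let $s_i \in \D_X(T_i)$ be a compatible family. As $T$ is irreducible, each $T_i \times_T T_j$ is non-empty. Its components are \'etale, hence dominant, over $T_i$ and over $T_j$. So either every $s_i$ is $*$, or the $s_i$ are dominant morphisms which agree on all $T_i \times_T T_j$. In the first case the family comes from $* \in \D_X(T)$. In the second case the $s_i$ glue to a morphism $T \to X$, which is dominant. The glued section is unique because $T_i \to T$ is dominant.
\end{proof}

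\begin{theorem} \label{lines}
Let $X$ be a smooth $\A^1$-connected $k$-variety of positive dimension. Then there are a smooth variety $W$ and a dominant morphism $H : \A^1_W \to X$ with $H(0) \neq H(1)$.
\end{theorem}

\begin{proof}
Suppose that $\D_X$ is $\A^1$-invariant. By Lemma \ref{sheaf} and \eqref{local}, the morphism $q$ factors as
$$X \to \pi_0^{\A^1}(X) = \Spec k \to \pi_0^{\A^1}(\D_X) = \D_X.$$
Since $\dim X > 0$, we have $\D_X(\Spec k) = \{*\}$. Hence $q(\mathrm{id}_X) = *$. This is absurd, because $\mathrm{id}_X$ is dominant.

So $pr^* : \D_X(T) \to \D_X(\A^1_T)$ fails to be bijective for some smooth variety $T$. This map is injective and its image contains $*$. Thus there is a dominant morphism $G : \A^1_T \to X$ which does not factor through $pr : \A^1_T \to T$. Take $W = \A^1_T$ and $H(s,(t,u)) = G(st,u)$. Then $H(1) = G$ is dominant and differs from $H(0) = G(0) \circ pr$.
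\end{proof}

For algebraically closed $k$ this is \cite[Theorem 2.3]{cr}, where the case $X = \Spec k$ is tacitly excluded. The passage to a generically finite family is a standard cutting argument, which we include for completeness.

\begin{corollary} \label{uniruled}
Every smooth $\A^1$-connected $k$-variety $X$ of positive dimension is $\A^1$-uniruled.
\end{corollary}

\begin{proof}
Take $H$ as in Theorem \ref{lines}. Replace $W$ by a non-empty affine open subset disjoint from the equaliser of $H(0)$ and $H(1)$. Now $H$ is non-constant on every geometric fibre of $\A^1_W \to W$, so $(H,pr) : \A^1_W \to X \times_k W$ is quasi-finite. Choose a closed subvariety $Y \subset W$ of least dimension such that $\A^1_Y \to X$ is dominant. Let $F$ be the generic fibre of this morphism, a scheme of finite type over $K = k(X)$. We have to show that $F$ is finite.

Suppose not, and embed $Y$ in an affine space over $k$. Since $F \to Y_K$ is quasi-finite, some coordinate $y$ induces a dominant morphism $F \to \A^1_K$. Its image omits only finitely many points. The monic irreducible polynomials $p \in k[t]$ have disjoint non-empty zero sets in $\A^1_K$, and there are infinitely many of them. So for some $p$ the function $p(y) \in \mathcal{O}(Y)$ vanishes at a point of $F$, but not on all of $F$. Then $\{p(y) = 0\} \subsetneq Y$ has an irreducible component $Y'$ such that $\A^1_{Y'}$ meets $F$, that is, dominates $X$. This contradicts the choice of $Y$.
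\end{proof}

\section{Surfaces with the $\A^1$-homotopy type of $S^{3,2}$}

In this section $k$ has characteristic $0$, and a bar denotes base change to an algebraic closure $\bar{k}$. We prove the theorem on the punctured plane (Theorem \ref{sphere}) from Corollary \ref{uniruled} and the following classical results.

\begin{enumerate}
\item[(A)] A smooth $\A^1$-uniruled $\bar{k}$-variety has logarithmic Kodaira dimension $\bar{\kappa} = -\infty$. Indeed, one may shrink the base $Y$ of the cylinder until it is smooth. Then $\bar{\kappa}(\A^1_Y) = -\infty$, and the target of a dominant generically finite morphism has $\bar{\kappa}$ at most that of the source \cite[Theorem 11.3, Proposition 11.4]{iitaka}.

\item[(B)] (Fujita, Miyanishi, Sugie \cite{fujita}, \cite{miyanishi}, \cite{ms}.) A smooth connected affine $\bar{k}$-surface $V$ with $\mathcal{O}(V)^* = \bar{k}^*$, $\Pic(V) = 0$ and $\bar{\kappa}(V) = -\infty$ is isomorphic to $\A^2_{\bar{k}}$.

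\item[(C)] (Kambayashi \cite[Theorem 3]{kamb}.) A $k$-variety $V$ with $\overline{V} \cong \A^2_{\bar{k}}$ is isomorphic to $\A^2_k$.

\item[(D)] Smooth schemes which are isomorphic in $\mathbf{H}(k)$ have base changes which are isomorphic in $\mathbf{H}(\bar{k})$ \cite[Section 3.2]{mv}. The groups $\mathcal{O}(V)^*/\bar{k}^*$, $\Pic(V)$ and $H^i_{\et}(V,\Z/2)$ of a non-empty $V \in Sm/\bar{k}$ depend only on its isomorphism class in $\mathbf{H}(\bar{k})$. See, respectively, \cite[Section 3.2, Example 2.4]{mv}, \cite[Section 4.3, Proposition 3.8]{mv} and \cite[Corollary 2.7]{isaksen}.
\end{enumerate}

We also recall that the punctured plane is $\A^1$-connected, since it is $\A^1$-weakly equivalent to a simplicial suspension \cite[Section 3.2, Example 2.20 and Section 2.3, Corollary 3.22]{mv}.

\begin{theorem} \label{sphere}
Let $U$ be a non-empty open subscheme of a smooth affine surface $X$ over a field $k$ of characteristic $0$. If $U \cong \A^2_k \setminus \{(0,0)\}$ in $\mathbf{H}(k)$, then $U \cong \A^2_k \setminus \{(0,0)\}$ as $k$-varieties.
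\end{theorem}

\begin{proof}
\textbf{Step 1:} \emph{We may assume that $Z = X \setminus U$ is finite.} Discard the connected components of $X$ which do not meet $U$, and then remove from $X$ the one-dimensional components of $X \setminus U$. These curves form an effective Cartier divisor on the smooth surface $X$, so what remains is still affine.

\medskip

\textbf{Step 2:} \emph{$X$ is isomorphic to $\A^2_k$.} By (D), the scheme $\overline{U}$ is $\A^1$-connected, its units are constant and its Picard group is trivial. It is connected, since otherwise it would have a unit taking both values $1$ and $-1$. As $\overline{Z}$ has codimension $2$ in the smooth surface $\overline{X}$, it follows that $\overline{X}$ is connected, $\mathcal{O}(\overline{X})^* = \bar{k}^*$ and $\Pic(\overline{X}) = 0$. By Corollary \ref{uniruled} the dense open subset $\overline{U}$ is $\A^1$-uniruled, and hence so is $\overline{X}$. Now (A) and (B) give $\overline{X} \cong \A^2_{\bar{k}}$, and (C) gives $X \cong \A^2_k$.

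\medskip

\textbf{Step 3:} \emph{$Z$ is one rational point.} Let $S$ be any finite set of closed points of $\A^2_{\bar{k}}$, possibly empty. We have $H^i_{\et}(\A^2_{\bar{k}},\Z/2) = 0$ for $i > 0$, so the Gysin sequence \cite[Chapter VI, Section 5]{milne} gives
$$H^3_{\et}(\A^2_{\bar{k}} \setminus S, \Z/2) \cong H^0_{\et}(S,\Z/2) = (\Z/2)^{S}.$$
Apply this to $S = \overline{Z}$ and to $S = \{(0,0)\}$. By (D) the two groups have the same order, so $\overline{Z}$ has exactly one point. Since $k$ is perfect, $Z$ is a single $k$-rational point of $\A^2_k$. A translation moves it to the origin.
\end{proof}

\begin{remark}
Step 2 applies without change when $U = X$ is an $\A^1$-contractible smooth affine surface. So it also proves the characterisation of the affine plane in \cite[Theorem 1.1]{cb} without ghost homotopies.
\end{remark}

\begin{thebibliography}{99}

\bibitem{asok} A. Asok, \emph{Birational invariants and $\A^1$-connectedness}, J. Reine Angew. Math. 681 (2013), 39--64.

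\bibitem{am} A. Asok and F. Morel, \emph{Smooth varieties up to $\A^1$-homotopy and algebraic $h$-cobordisms}, Adv. Math. 227 (2011), 1990--2058.

\bibitem{bhs} C. Balwe, A. Hogadi and A. Sawant, \emph{$\A^1$-connected components of schemes}, Adv. Math. 282 (2015), 335--361.

\bibitem{bhs1} C. Balwe, A. Hogadi and A. Sawant, \emph{Geometric criteria for $\A^1$-connectedness and applications to norm varieties}, arXiv:2102.05344.

\bibitem{cmr} U. Choudhury, A. Mandal and B. Roy, \emph{$\A^1$-fibration in algebraic geometry and $\A^1$-homotopy type}, arXiv:2608.10966.

\bibitem{cb} U. Choudhury and B. Roy, \emph{$\A^1$-connected components and characterisation of $\A^2$}, arXiv:2112.13089.

\bibitem{cr} U. Choudhury and B. Roy, \emph{$\A^1$-homotopy type of $\A^2 \setminus \{(0,0)\}$}, arXiv:2404.01087.

\bibitem{fujita} T. Fujita, \emph{On Zariski problem}, Proc. Japan Acad. Ser. A Math. Sci. 55 (1979), 106--110.

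\bibitem{iitaka} S. Iitaka, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 76, Springer, 1982.

\bibitem{isaksen} D. C. Isaksen, \emph{Etale realization on the $\A^1$-homotopy theory of schemes}, Adv. Math. 184 (2004), 37--63; numbering as in arXiv:math/0106158.

\bibitem{kamb} T. Kambayashi, \emph{On the absence of nontrivial separable forms of the affine plane}, J. Algebra 35 (1975), 449--456.

\bibitem{kmv} K. K. Madhavan Vijayalakshmi, \emph{Relative $\A^1$-contractibility of smooth schemes and exotic motivic spheres}, arXiv:2603.04167.

\bibitem{milne} J. S. Milne, \emph{\'Etale Cohomology}, Princeton University Press, 1980.

\bibitem{miyanishi} M. Miyanishi, \emph{An algebraic characterization of the affine plane}, J. Math. Kyoto Univ. 15 (1975), 169--184.

\bibitem{ms} M. Miyanishi and T. Sugie, \emph{Affine surfaces containing cylinderlike open sets}, J. Math. Kyoto Univ. 20 (1980), 11--42.

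\bibitem{mv} F. Morel and V. Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. Inst. Hautes \'Etudes Sci. 90 (1999), 45--143.

\end{thebibliography}

\end{document}
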